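\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof of the\\[2mm] D(2) property for $D_8$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We give a short proof that a finite, cohomologically $2$-dimensional $3$-complex with fundamental group $D_8$ has the homotopy type of a finite $2$-complex. The proof applies unchanged to all dihedral groups of order $4n$, and classifies their algebraic $2$-complexes. Its algebraic ingredients are Euclid's algorithm and one lemma on finite rings, which is proved here.
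\end{quote}

\noindent{\bf MSC} 57M20, 57M05 \hfill {\bf Keywords} D(2) problem, relation module

\section{Introduction}

The D(2) problem goes back to Wall \cite{Wall}. A counterexample with infinite fundamental group has recently been announced \cite{OpenAI}, but for dihedral groups the answer is positive. Johnson \cite{John} settled those of order $4n+2$, and Mannan \cite{Man} settled $D_8$. Mannan's proof realizes $k$-invariants by a determinant calculation, and then invokes Swan's torsion free cancellation theorem \cite{Swan} and Johnson's realization theorem \cite{John1}. O'Shea \cite{Shea} and Mannan--O'Shea \cite{MO} extended the result to order $4n$, the latter using the Swan--Jacobinski theorem. Hambleton \cite{Ham} later treated all finite subgroups of $SO(3)$, up to simple homotopy, by an argument resting on the lattice cancellation theory of Hambleton and Kreck \cite{HK}.

Our contribution is a direct proof for order $4n$. It needs no $k$-invariants or group cohomology, and it quotes no cancellation or realization theorem. Beyond basic algebra, we assume only cellular homology and the theorems of Hurewicz and Whitehead. We first fix terminology.

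\begin{definition}
A \emph{D(2) complex} is a finite connected CW complex $X$ of dimension at most $3$ with $H^3(X;B)=0$ for every $\Z[\pi_1X]$-module $B$. A group has the \emph{D(2) property} if each D(2) complex with that fundamental group is homotopy equivalent to a finite $2$-complex.
\end{definition}

Throughout, $n\geq 1$ and
\[
G=D_{4n}=\langle a,b\mid a^{2n},\ b^2,\ abab^{-1}\rangle,\qquad \La=\Z[G].
\]
Modules over $\La$ are left modules, and free and stably free modules are finitely generated. Let $K_s$ be the complex of this presentation with $s\geq0$ trivial relators added, so that $K_s$ is the wedge of $K_0$ with $s$ two-spheres. Its $1$-skeleton $W$ is a wedge of two circles, covered by the Cayley graph $\wt W$ of $G$.

Let $N$ be the kernel of the map from the free group on $a,b$ onto $G$. The \emph{relation module} is
\[
R=N/[N,N]=H_1(\wt W).
\]
It is generated by the classes $r_1,r_2,r_3$ of $a^{2n}$, $b^2$, $abab^{-1}$ respectively.

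\begin{definition}
A homomorphism $\partial\colon P\to R$ is \emph{standard} if $P$ has a basis $E_1,\dots,E_m$, with $m\geq3$, such that $\partial E_i=r_i$ for $i\leq3$ and $\partial E_i=0$ for $i>3$. Such a basis is also called \emph{standard}.
\end{definition}

The lemma on finite rings is due to Bass \cite{Bass}. We include the usual proof.

\begin{lemma}\label{bass}
Let $A$ be a finite ring, $c\in A$, and $\mathfrak a$ a right ideal with $cA+\mathfrak a=A$. Then $c+t$ is a unit for some $t\in\mathfrak a$.
\end{lemma}

\begin{proof}
Units are detected modulo the Jacobson radical, so we may assume $A$ semisimple. Let $\mathfrak k$ be the kernel of left multiplication by $c$. Choose right ideals $\mathfrak c$ and $\mathfrak b\subset\mathfrak a$ with $A=\mathfrak c\oplus\mathfrak k=cA\oplus\mathfrak b$. Multiplication by $c$ gives $\mathfrak c\cong cA$, so $\mathfrak k\cong\mathfrak b$ by counting simple summands. An isomorphism $\mathfrak k\to\mathfrak b$, extended by zero on $\mathfrak c$, is left multiplication by some $t\in\mathfrak b$. Left multiplication by $c+t$ is then bijective.
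\end{proof}

In \S2 we prove that every surjection from a stably free module onto $R$ is standard. The point is to single out the Klein bottle relator $r_3$. Modulo $r_3$ the relation module is just $\Z^2$, where Euclid's algorithm applies, so it is enough to find a basis containing a lift of $r_3$. We find one using Lemma \ref{bass} and the identity $(1+b)+(1-b)=2$. In \S3 we turn a standard basis into a homotopy equivalence with some $K_s$.

Several of the techniques are borrowed. Cancelling a free summand by elementary changes of basis is Bass's method, applied to $2$-complexes in \cite{HK,Ham}. Surjections onto $R$ are studied in \cite{MO}, and the variant of Euclid's algorithm in Proposition \ref{euclid} appears in \S4 of that paper, for a different module. Attaching cells along a basis of a relative homology group is Wall's technique \cite{Wall}.

\section{Standard bases}

Let $\epsilon\colon\La\to\Z$ be the augmentation, and put $M=R/\La r_3$.

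\begin{lemma}\label{klein}
{\rm(i)} $M$ is the abelian group $\Z^2$, with $r_1=(1,0)$ and $r_2=(0,1)$. The element $a$ acts trivially, and $b(i,j)=(-i,j)$.

{\rm(ii)} For some $\mu\in\La$ we have $(1+b)r_1+(1-b)r_2+\mu r_3=0$ in $R$.

{\rm(iii)} If $u_1r_1+u_2r_2+u_3r_3=0$ in $R$, then every $\epsilon(u_i)$ is even.
\end{lemma}

\begin{proof}
(i) By definition, $M$ is the abelianization of the kernel of $\Gamma\to G$, where $\Gamma=\langle a,b\mid abab^{-1}\rangle=\Z\rtimes\Z$ is the Klein bottle group. This kernel consists of the elements $a^{2ni}b^{2j}$, so it is already free abelian on $a^{2n}$ and $b^2$. In $\Gamma$, the element $b^2$ is central and conjugation by $b$ inverts $a$. This gives the action.

(ii) By (i), both $(1+b)r_1$ and $(1-b)r_2$ vanish in $M$.

(iii) Reading the relation in $M/2M$, where $G$ acts trivially, shows that $\epsilon(u_1)$ and $\epsilon(u_2)$ are even. The exponent sum of $a$ defines a $G$-invariant homomorphism $R\to\Z$, which gives $2n\epsilon(u_1)+2\epsilon(u_3)=0$. So $\epsilon(u_3)=-n\epsilon(u_1)$ is even too.
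\end{proof}

\begin{proposition}\label{euclid}
Let $\partial\colon P\to R$ be surjective. Suppose that $P$ has a basis $E_1,\dots,E_m$ with $m\geq3$ and $\partial E_3=r_3$. Then $\partial$ is standard.
\end{proposition}

\begin{proof}
The images $v_i\in M$ of the $E_i$ with $i\neq3$ generate $M$, so their second coordinates have greatest common divisor $1$. Apply integer row operations to these $E_i$, running Euclid's algorithm on the second coordinates and then on the first. We obtain
\[
v_1=(x,0),\qquad v_2=(y,1),\qquad v_i=0\quad(i>3).
\]
The submodule that these generate is spanned over $\Z$ by $(x,0)$, $(y,1)$ and $(1-b)v_2=(2y,0)$. Hence $\gcd(x,2y)=1$, and in particular $x\neq0$.

Adding $\pm E_1$ to $E_2$ replaces $y$ by $y\pm x$. Adding $\pm(1-b)E_2$ to $E_1$ replaces $x$ by $x\pm2y$. While $y\neq0$, one of these moves decreases $|x|+|y|$: the first if $|x|\leq|y|$, and the second if $|x|>|y|$. We therefore reach $y=0$ and $x=\pm1$, and we may take $x=1$ by changing the sign of $E_1$.

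The basis is now standard modulo $\La r_3$. Subtracting suitable multiples of $E_3$ from the other $E_i$ makes it standard.
\end{proof}

For $\lambda\in\La$, let $\det\lambda$ be the determinant of left multiplication by $\lambda$ on the free abelian group $\La$. If $q=|\det\lambda|$ is non-zero, then $\lambda\La$ has index $q$ in $\La$, so $q\La\subset\lambda\La$.

\begin{proposition}\label{cancel}
Let $\partial\colon P\to R$ be a homomorphism. If $(\partial,0)\colon P\oplus\La\to R$ is standard, then so is $\partial$.
\end{proposition}

\begin{proof}
Take a standard basis $E_1,\dots,E_m$ of $P\oplus\La$, and write the element $u=(0,1)$ as $\sum u_iE_i$. Projecting to $\La$ shows that
\begin{equation}\label{unimod}
u_1\La+\dots+u_m\La=\La .
\end{equation}
Since $u$ maps to $0$ in $R$, Lemma \ref{klein}(iii) shows that $\epsilon(u_1),\epsilon(u_2),\epsilon(u_3)$ are even. So (\ref{unimod}) forces $m\geq4$.

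Put $\sigma=u_1+u_2$. The following two moves keep the basis standard, and (\ref{unimod}) continues to hold after each of them.
\begin{itemize}
\item[(A)] For all $i\neq4$, replace $E_i$ by $E_i-\lambda_iE_4$, where $\lambda_i\in\La$. This adds $\sum_{i\neq4}u_i\lambda_i$ to $u_4$ and fixes the other coordinates of $u$.
\item[(B)] Replace $E_4$ by $E_4-k\big((1+b)E_1+(1-b)E_2+\mu E_3\big)$, where $k\in\Z$ and $\mu$ is as in Lemma \ref{klein}(ii). This adds $ku_4(1+b)$ to $u_1$ and $ku_4(1-b)$ to $u_2$. Thus it adds $2ku_4$ to $\sigma$.
\end{itemize}
By (\ref{unimod}) and Lemma \ref{bass}, for any given integer $q\geq1$ a move (A) will make $u_4$ a unit in $\La/q\La$. We make three moves.

First use (A) to make $u_4$ a unit modulo $2$, so that $\det u_4$ is odd. Then $\det(\sigma+2ku_4)$ is a polynomial in $k$ with leading coefficient $\det(2u_4)\neq0$. So we can use (B) to make $q=|\det\sigma|$ non-zero. Finally use (A) to make $u_4$ a unit modulo $q$; this does not alter $\sigma$. Since $q\La\subset\sigma\La$, we now have
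\[
\sigma\La+u_4\La=\La .
\]

Choose $\alpha,\beta\in\La$ with $u_1+\sigma\alpha+u_4\beta=1$, and put $D=E_1-E_2$. In the basis
\[
D,\quad E_2-\alpha D,\quad E_3,\quad E_4-\beta D,\quad E_5,\ \dots,\ E_m
\]
the coefficient of $D$ in $u$ is $u_1+\sigma\alpha+u_4\beta=1$. Hence $u$ may replace $D$, and the remaining $m-1\geq3$ elements project to a basis of $P=(P\oplus\La)/\La u$. The projection of $E_3$ maps to $r_3$. As $\partial$ is surjective, Proposition \ref{euclid} applies.
\end{proof}

\begin{theorem}\label{standard}
Every surjection $\partial\colon P\to R$ with $P$ stably free is standard.
\end{theorem}

\begin{proof}
By Proposition \ref{cancel}, it suffices to prove this after adding free summands which map to zero. So we may assume that $P$ is free, and consider $(\partial,0)\colon P\oplus\La^3\to R$. Add to the three basis elements of $\La^3$ elements of $P$ which map to $r_1,r_2,r_3$, and call the results $E_1,E_2,E_3$. Together with a basis of $P$, these form a basis of $P\oplus\La^3$. Since the $r_i$ generate $R$, we can subtract combinations of $E_1,E_2,E_3$ from the other basis elements to make them map to zero.
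\end{proof}

\section{The D(2) property for $D_8$}

We record first the consequence for algebraic $2$-complexes, that is, complexes $F_2\stackrel{d_2}{\to}F_1\stackrel{d_1}{\to}F_0$ of free $\La$-modules with $H_1=0$ and $H_0\cong\Z$. It contains \cite[Theorem 2.11]{Man}, and is not needed for Theorem \ref{main}.

\begin{proposition}
Every algebraic $2$-complex $F_*$ over $\Z[D_{4n}]$ is chain homotopy equivalent to the cellular chain complex of the universal cover of some $K_s$. In particular, the $\Z$-rank of $\ker d_2$ determines $F_*$ up to chain homotopy equivalence.
\end{proposition}

\begin{proof}
Let $C_1\to C_0$ be the cellular chain complex of $\wt W$, so that $R\subset C_1$. Choose a chain map $f\colon C_*\to F_*$ inducing an isomorphism on $H_0$. Its mapping cone is a complex of free modules in degrees $0,1,2$, with $H_0=H_1=0$. So the second homology of the cone,
\[
P=\{(x,y)\in F_2\oplus R : d_2x=f_1y\},
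\]
is stably free. Since $H_1(F_*)=0$, the projection $\partial\colon P\to R$ is onto. The projection $P\to F_2$ carries $\ker\partial$ isomorphically onto $\ker d_2$. Together with $f$, it therefore gives a homology isomorphism from $P\stackrel{\partial}{\to}C_1\to C_0$ to $F_*$. All the modules are projective, so this is a chain homotopy equivalence.

By Theorem \ref{standard}, $P$ has a standard basis, of size $s+3$ say. This identifies $P\to C_1\to C_0$ with the chain complex of $\wt K_s$. Finally, $\ker d_2$ has $\Z$-rank $4n(s+2)-1$, which determines $s$.
\end{proof}

\begin{theorem}\label{main}
Every D(2) complex $X$ with fundamental group $D_{4n}$ is homotopy equivalent to $K_s$ for some $s\geq0$. In particular, $D_8$ has the D(2) property.
\end{theorem}

\begin{proof}
Choose a cellular map $W\to X$ whose two loops represent $a$ and $b$. Replacing $X$ by the mapping cylinder, we may assume that $W$ is a subcomplex. Its preimage in the universal cover $\wt X$ is then the Cayley graph $\wt W$. Let
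\[
C_3\to C_2\to C_1\to C_0
\]
be the cellular chain complex of the pair $(\wt X,\wt W)$, and put $P=H_2(\wt X,\wt W)$.

As $\wt W$ is connected and $\wt X$ is simply connected, this complex has $H_0=H_1=0$. So its module $Z$ of $2$-cycles satisfies $Z\oplus C_1\cong C_2\oplus C_0$. As $W$ is a graph, $C_3\to C_2$ is also the boundary map of $\wt X$. The identity of $C_3$ is a $3$-cocycle, and it is a coboundary because $H^3(X;C_3)=0$. Thus $C_3\to C_2$ is split injective, and $Z\cong P\oplus C_3$. We conclude that $P$ is stably free and is the only non-zero homology group of the pair.

The Hurewicz theorem gives $\pi_2(X)=H_2(\wt X)$, so the homology sequence of the pair reads
\[
0\to\pi_2(X)\to P\stackrel{\partial}{\to}R\to0 .
\]
By Theorem \ref{standard}, $P$ has a standard basis $E_1,\dots,E_{s+3}$.

The relators are null-homotopic in $X$, so the inclusion of $W$ extends to a map $f\colon K_s\to X$. It is an isomorphism on $\pi_1$, and has a lift $\wt f$ which is the identity on $\wt W$. The $2$-cells of $K_s$ give a basis $e_1,\dots,e_{s+3}$ of $H_2(\wt K_s,\wt W)$, with boundaries $r_1,r_2,r_3,0,\dots,0$. Hence each $E_i-\wt f_*e_i$ lies in $\ker\partial=\pi_2(X)$. Alter $f$ on the interior of the $i$th $2$-cell by adding a sphere in this class. Then $\wt f_*e_i=E_i$ for all $i$.

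Now $\wt f_*\colon H_*(\wt K_s,\wt W)\to H_*(\wt X,\wt W)$ is an isomorphism. By the five lemma, $\wt f$ is a homology isomorphism. By Whitehead's theorem, $f$ is a homotopy equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{K-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964), 5--60.

\bibitem{Ham} I. Hambleton, \emph{Two remarks on Wall's D2 problem}, Math. Proc. Cambridge Philos. Soc. 167 (2019), 361--368; arXiv:1708.08532.

\bibitem{HK} I. Hambleton and M. Kreck, \emph{Cancellation of lattices and finite two-complexes}, J. Reine Angew. Math. 442 (1993), 91--109.

\bibitem{John} F. E. A. Johnson, \emph{Explicit homotopy equivalences in dimension two}, Math. Proc. Cambridge Philos. Soc. 133 (2002), 411--430.

\bibitem{John1} F. E. A. Johnson, \emph{Stable modules and the D(2)-problem}, London Math. Soc. Lecture Note Ser. 301, Cambridge University Press, 2003.

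\bibitem{Man} W. H. Mannan, \emph{The D(2) property for $D_8$}, Algebr. Geom. Topol. 7 (2007), 517--528; arXiv:2308.12897.

\bibitem{MO} W. H. Mannan and S. O'Shea, \emph{Minimal algebraic complexes over $D_{4n}$}, Algebr. Geom. Topol. 13 (2013), 3287--3304; arXiv:2308.12920.

\bibitem{OpenAI} OpenAI, \emph{A counterexample to Wall's D(2) problem}, preprint, October 2026.

\bibitem{Shea} S. O'Shea, \emph{The D(2)-problem for dihedral groups of order $4n$}, Algebr. Geom. Topol. 12 (2012), 2287--2297.

\bibitem{Swan} R. G. Swan, \emph{Torsion free cancellation over orders}, Illinois J. Math. 32 (1988), 329--360.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\end{thebibliography}

\end{document}
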